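\documentclass{article}
\usepackage{amssymb,amsmath}

\def\endpf{\hfill $\Box$ \vskip0.5cm}
\def\proof{\noindent{\it Proof.\ }}

\newtheorem{theorem}{\large Theorem}
\newtheorem{proposition}[theorem]{\large Proposition}
\newtheorem{corollary}[theorem]{\large Corollary}
\newtheorem{lemma}[theorem]{\large Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\d{{\rm d}}
\def\G{{\cal G}}
\def\B{{\cal B}}
\def\T{{\cal T}}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\one{{\bf 1}}

\begin{document}

\title{Fluctuations and phase transitions in nonconservative self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}
We consider fragmentations in which the splitting rate of a particle of size $x$ is proportional to $x^\alpha$, with $\alpha>0$. Splits need not preserve the total size, and the reproduction measure may be infinite. Under a second moment condition and a condition of Cram\'er type, we expand the smooth linear statistics of the sizes at time $t$ down to a Gaussian remainder. The exponents are the roots of the Malthusian equation together with their translates by multiples of $-\alpha$, the coefficients are limits of martingales, and the remainder obeys a functional central limit theorem. The translates cause a phase transition when $\alpha$ is half the Malthusian exponent. Below this value a random delay, acquired during the first splits, outweighs the Gaussian noise.

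\section{Introduction}

We consider a system of particles, each of which carries a positive size. A particle of size $x$ is replaced by particles of sizes $x\xi_1\geq x\xi_2\geq\ldots$ at rate $x^\alpha\nu(\d\xi)$, independently of the rest of the system. The index $\alpha$ is positive, and the {\it reproduction measure} $\nu$ may be finite or infinite. No child is larger than its parent, but the sum of the $\xi_j$ is unrestricted. We write $X(t)=\{X_j(t)\}$ for the sizes at time $t$, starting from one particle of size $1$.

\par The model goes back to Kolmogorov \cite{Kol}. Its law of large numbers was found by Filippov \cite{Fil}, Brennan and Durrett \cite{BD} and Bertoin \cite{Be2} for conservative splitting, and by Bertoin and Gnedin \cite{BG} in general. If $\beta^*$ is the Malthusian exponent and $\omega=\beta^*/\alpha$, then
\begin{equation}\label{lln}
N_t(f):=\sum_j f(t^{1/\alpha}X_j(t))\sim M_\infty\,t^{\omega}\int f\,\d\mu\,,
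\end{equation}
where $\mu$ is a deterministic measure and $M_\infty$ is the limit of the intrinsic martingale $\sum_jX_j^{\beta^*}(t)$. Later work has extended (\ref{lln}) to particles that grow or have types \cite{Dad,DP}, and has located the largest particle \cite{DJPP}.

\par The order and the law of the error in (\ref{lln}) do not seem to have been determined for general $\alpha$, even for uniform binary splitting. The available fluctuation theory deals with the fragmentation in which particles are frozen once they fall below a given size. That model does not involve $\alpha$, and it is a general branching process in the sense of Crump, Mode and Jagers. Its fluctuations were studied by Dean and Majumdar \cite{DM}, Janson and Neininger \cite{JN} and Rubenthaler \cite{Rub}. The most complete result is the expansion of Iksanov, Kolesko and Meiners \cite{IKM}, extended to several types in \cite{KKM}. There the outcome is decided by the complex roots of the Malthusian equation.

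\par In this paper we give the fluctuation theory for the fragmentation observed at a given time. In the generic case the result reads
$$N_t(f)=\sum_{\Re\lambda>\beta^*/2}c_\lambda(f)\,W_\lambda\,t^{\lambda/\alpha}+t^{\omega/2}\sqrt{M_\infty}\,\big(G+o(1)\big)$$
in distribution. Here $\lambda$ runs over the numbers $z-k\alpha$, where $z$ is a root of the Malthusian equation and $k=0,1,\ldots$. The $c_\lambda(f)$ are the coefficients in the expansion of the mean, the $W_\lambda$ are limits of explicit martingales, and $G$ is Gaussian. Theorem \ref{main} also covers multiple exponents and exponents on the line $\Re\lambda=\beta^*/2$.

\par The exponents with $k\geq1$ have no counterpart in the frozen model. The first of them, $\beta^*-\alpha$, describes a random shift of the origin of time, and it dominates the Gaussian term exactly when $\alpha<\beta^*/2$. For instance, the number of pieces in uniform binary splitting is asymptotically normal if and only if $\alpha\geq1/2$. When the same process is observed at its $n$-th split the shift cancels, and the threshold moves to $\alpha=1/4$.

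\par Section \ref{prel} contains the assumptions and a compensation formula. In Section \ref{mean} we expand the mean of $N_t(f)$ jointly in the starting time and the starting size. The main theorem and the phase transition are proved in Section \ref{limit}, and Section \ref{examples} treats uniform splitting and the fragmentation of Aldous and Pitman.

\section{Preliminaries}\label{prel}

\subsection{Definitions and assumptions on the reproduction measure}

Let $\nu$ be a $\sigma$-finite measure on the sequences $1\geq\xi_1\geq\xi_2\geq\ldots\geq0$, with $\int(1-\xi_1)\nu(\d\xi)<\infty$. A null term stands for no particle, so every function of the size, $x^z$ included, is given the value $0$ at $x=0$. As in \cite{BG}, put
$$\psi(z)=\int\Big(1-\sum_j\xi_j^z\Big)\nu(\d\xi)\,,\qquad \gamma(k,z)=\prod_{i=0}^{k-1}\psi(z+i\alpha)\,.$$
The function $\psi$ is analytic for $\Re z>\beta_a$, where $\beta_a$ is the infimum of the real $b$ for which $|1-\xi_1^b|+\sum_{j\geq2}\xi_j^b$ is $\nu$-integrable. We make three assumptions.

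\medskip
\noindent (H1) $\psi$ is not constant, and it vanishes at some $\beta^*>0$.

\noindent (H2) $\int\big(\sum_{j\geq2}\xi_j^\theta\big)^2\nu(\d\xi)<\infty$ for some $\theta\in[0,\beta^*/2[$.

\noindent (H3) For some $\theta_0\in[\theta,\beta^*/2[$, the function $1/\psi$ has a meromorphic extension to $\Re z>\theta_0$, with finitely many poles and at most polynomial growth in vertical strips.
\medskip

Condition (H2) gives $\beta_a\leq2\theta<\beta^*$, and even $\beta_a\leq\theta$ if $\nu$ is finite. When $\beta_a<\beta^*/2$, condition (H3) holds as soon as $|\psi(z)|$ is bounded away from $0$ for large $|\Im z|$. By the Riemann--Lebesgue lemma this is so if the intensity measure of the points $\xi_j$ is absolutely continuous. Conditions of this kind are also used in \cite{JN,IKM}.

\par On the real axis $\psi$ is strictly increasing, and $\psi'(\beta^*)>0$. Since $\Re\psi(z)\geq\psi(\Re z)$, there is no zero to the right of $\beta^*$. A zero $\beta^*+{\tt i}\eta$ with real $\eta\neq0$ would force $\xi_j^{{\tt i}\eta}=1$ for all nonzero $\xi_j$, hence infinitely many zeros. So $\beta^*$ is the only zero with $\Re z\geq\beta^*$.

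\par For $\Re\lambda>\theta_0$, let $d(\lambda)$ be the sum of the orders of the poles of $1/\psi$ at the points $\lambda,\lambda+\alpha,\lambda+2\alpha,\ldots$. Following \cite{BG}, we call $\lambda$ {\it singular} if $d(\lambda)\geq1$. Let $\Lambda$ be the finite set of singular $\lambda$ with $\Re\lambda\geq\beta^*/2$. Those with $\Re\lambda=\beta^*/2$ are called {\it critical}. We fix $\theta_1\in\,]\theta_0,\beta^*/2[$ such that no singular point has its real part in $[\theta_1,\beta^*/2[$.

\par Write $D=x\,\d/\d x$. Let $\B_b$ be the space of smooth functions $g$ on $]0,\infty[$ with $|D^ig(x)|\leq C_ix^b$ for all $i\geq0$. Our space $\T$ of {\it test functions} is spanned by the real elements of the spaces $\B_a$ with $a\geq\theta$ and $a>\beta_a$. It contains all smooth functions with compact support in $]0,\infty[$, and the powers $x^a$. If $\theta=0>\beta_a$ it contains the constant $1$, which counts the particles.

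\vskip0.5cm
\par {\bf Example.} For the dissipative stick-breaking of \cite{BG} one has $\psi(z)=1-1/(z(z+1))$. The assumptions hold with any small $\theta>0$. The roots are $\beta^*=(\sqrt5-1)/2$ and a negative number, so $\Lambda$ consists of the points $\beta^*-k\alpha$ with $0\leq k\leq\beta^*/(2\alpha)$.
\vskip0.5cm

\par Raising all sizes to the power $\alpha$ turns the index into $1$ and divides all exponents by $\alpha$. It preserves the assumptions and the value of $\omega$. Theorems, corollaries and examples are stated for general $\alpha$. {\it Everywhere else in Sections {\rm \ref{comp}} to {\rm \ref{phase}} we take $\alpha=1$, so that $\beta^*=\omega$.}

\subsection{A compensation formula}\label{comp}

For a function $g$ of the size define
$$\delta g(x,\xi)=\sum_jg(x\xi_j)-g(x)\,,\qquad \G g(x)=x\int\delta g(x,\xi)\,\nu(\d\xi)\,,$$
$$Q(g,g')(x)=x\int\delta g(x,\xi)\,\overline{\delta g'(x,\xi)}\,\nu(\d\xi)\,,\qquad Qg=Q(g,g)\,.$$
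Suppose that $|g|+|Dg|\leq x^b$. Using the mean value theorem when $\xi_1\geq1/2$, we find
\begin{equation}\label{delta}
|g(x\xi_1)-g(x)|+\sum_{j\geq2}|g(x\xi_j)|\leq x^b\,\Theta_b(\xi)\,,
\end{equation}
where $\Theta_b(\xi)=C_b(1-\xi_1+|1-\xi_1^b|)+\sum_{j\geq2}\xi_j^b$. This function is in $L^1(\nu)$ for $b>\beta_a$, and $\Theta:=\Theta_\theta$ is in $L^2(\nu)$. As $D$ commutes with $\delta$, the operator $\G$ maps $\B_b$ into $\B_{b+1}$ for $b>\beta_a$, and
$$D\G=\G(D+1)\,,\qquad \G x^z=-\psi(z)x^{z+1}\,.$$
In particular $\T$ is stable under $\G$ and under $\LL:=D+\G$.

\par At each split we regard the largest piece as the continuation of the parent, and the other pieces as its children. The size of each individual is then a pure jump process, driven by its own Poisson measure with intensity $\nu$ after a time change; see \cite{Be1}. Let $\NN(\d s,\d x,\d\xi)$ be the point measure which records the time of each split, the size of the splitting particle and the ratios. Its compensator is
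$$\widehat\NN=\d s\,\sum_jX_j(s-)\,\delta_{X_j(s-)}(\d x)\,\nu(\d\xi)\,,$$
and we write $\widetilde\NN=\NN-\widehat\NN$ and $m(t,b)=\E\sum_jX_j^b(t)$.

\begin{lemma}\label{ito}
Let $b>\beta_a$. Then $m(\cdot,b)$ is locally bounded. If $g(s,x)$ is of class $C^1$ and $|g|+|Dg|+|\partial_sg|\leq Cx^b$ on $[0,t]\times\,]0,1]$, then
$$\sum_jg(t,X_j(t))=g(0,1)+\int_0^t\sum_j(\partial_sg+\G g)(s,X_j(s))\,\d s+\int_{s\leq t}\delta g(s,x,\xi)\,\d\widetilde\NN\,,$$
and the last term is a martingale.
\end{lemma}

\proof Put $c=\int\Theta_b\,\d\nu$, and recall that all sizes are at most $1$. If $x(s)$ is the size of an individual at age $s$, then $e^{-cs}x(s)^b$ is a supermartingale. The individual produces children at a mean rate at most $cx(s)^b$, when these are counted by the $b$-th powers of their sizes. By induction, generation $k$ contributes at most $e^{ct}(ct)^k/k!$ to $m(t,b)$. Hence $m(t,b)\leq e^{2ct}$.

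For each individual, write $g$ at time $t$ as its value at birth, plus the integral of $\partial_sg$, plus the sum of the jumps. By (\ref{delta}) we may sum over all individuals, with absolute convergence in $L^1$. The values at birth supply the terms with $j\geq2$ in $\delta g$. It remains to compensate the sum over the splits.
\endpf

\section{Asymptotics in mean}\label{mean}

\subsection{Power sums and the mean semigroup}

\begin{lemma}\label{moments}
For $b>\beta_a$ we have $m(t,b)\leq C_b(1+t)^{\omega-b}$. Consequently
\begin{equation}\label{mom}
\E N_s(x^b)\leq C_b\,s^\omega\quad(s\geq1)\,,\qquad \E N_s(x^b)\leq C_b\,s^b\quad(s\leq1)\,.
\end{equation}
\end{lemma}

\proof Lemma \ref{ito} gives $\partial_tm(t,b)=-\psi(b)m(t,b+1)$, and in particular $m(t,\omega)=1$. Let $b=\omega+k$ with real $k>0$. By Jensen's inequality $m(t,b+1)\geq m(t,b)^{1+1/k}$, and therefore $m(t,b)\leq(1+\psi(b)t/k)^{-k}$. For $b<\omega$, the bound at $b$ follows from the bound at $b+1$ by integration.
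\endpf

By self-similarity, the mean semigroup of the fragmentation is
$$P_\tau f(x)=\E\sum_jf(xX_j(x\tau))\,.$$

\begin{lemma}\label{semi}
Let $f\in\B_a$ with $a>\beta_a$. Then $P_\tau f(x)$ is smooth in $(\tau,x)$, and
$$\partial_\tau P_\tau f=P_\tau\G f=\G P_\tau f\,,\qquad DP_\tau f=P_\tau(D+\tau\G)f\,,$$
\begin{equation}\label{Pbound}
|D^iP_\tau f(x)|\leq C_i\,x^a(1+\tau x)^{\omega-a}\,,\qquad i\geq0\,.
\end{equation}
\end{lemma}

\proof Let $F(y,t)=\E\sum_jf(yX_j(t))$. Lemma \ref{ito} and dominated convergence give
$$y\,\partial_tF=\E\sum_j\G f(yX_j(t))\,,\qquad y\,\partial_yF=\E\sum_jDf(yX_j(t))\,.$$
The right-hand sides have the same form as $F$, so $F$ is smooth. Since $P_\tau f(x)=F(x,\tau x)$, we get $\partial_\tau P_\tau f=P_\tau\G f$ and the formula for $DP_\tau f$. The bound (\ref{Pbound}) is Lemma \ref{moments} when $i=0$, and follows by induction from that formula. It shows that $P_\tau f\in\B_a+\B_\omega$. We may therefore differentiate $P_sP_\tau f=P_{s+\tau}f$ at $s=0$, which gives $\G P_\tau f=P_\tau\G f$.
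\endpf

\subsection{A contour integral}

In \cite{BG} the mean of a power sum is expanded by means of a Mellin--Barnes integral. We need an expansion for all test functions, which also keeps track of the starting time. Fix $f\in\T$ and put
$$u(r,x)=P_{1-r}f(x)\,,\qquad 0\leq r\leq1\,.$$
Thus $u(s/t,tx)$ is the mean contribution to $N_t(f)$ of a particle which has size $x$ at time $s$. By a {\it monomial of index} $\lambda$ we mean a function $r^kx^{\lambda+k}\log^mx$, with integers $k\geq0$ and $0\leq m<d(\lambda)$. For singular $\lambda$ with $\Re\lambda>\beta_a$, let
$$h_\lambda(r,x)=\sum_{k\geq0}\gamma(k,\lambda)\,\frac{r^k}{k!}\,x^{\lambda+k}\,.$$
This sum is finite, and $(\partial_r+\G)h_\lambda=0$.

\begin{proposition}\label{expand}
There is a real function $h=h^f$, linear in $f$, which is a linear combination of monomials with indices in $\Lambda$ and has the following properties.

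\noindent{\rm (a)} For some $C$ and $N$, and all $0\leq r\leq1$ and $x>0$,
$$|u-h|+|D(u-h)|\leq C(x^\theta+x^{\theta_1})(1+rx)^N\,.$$

\noindent{\rm (b)} $h^{\LL f}=(D-r\partial_r)h^f$.

\noindent{\rm (c)} If $\lambda\in\Lambda$, $d(\lambda)=1$ and $\Re\lambda>\beta_a$, the terms of index $\lambda$ in $h$ add up to $c_\lambda(f)h_\lambda$ for some constant $c_\lambda(f)$. If moreover $\lambda=\omega-k$, then
\begin{equation}\label{ladder}
c_{\omega-k}(f)=c_\omega(\G^kf)\,/\,|\gamma(k,\omega-k)|\,.
\end{equation}
\end{proposition}

\proof By linearity we may assume that $f\in\B_a$, with $a\geq\theta$ and $a>\beta_a$. Let $g_k=P_1\G^kf$. By Lemma \ref{semi}, $\G g_k=g_{k+1}$, and all $D^ig_k$ are $O(x^{a+k})$ at $0$ and $O(x^\omega)$ at infinity. We first expand $g_k$ at infinity.

Write $\hat g(z)=\int_0^\infty g(x)x^{-z-1}\d x$. If $g\in\B_b\cap\B_{b'}$, then $\hat g$ is analytic for $b<\Re z<b'$, and integration by parts shows that it decays faster than any power in closed substrips. If also $b>\beta_a$, then (\ref{delta}) and Fubini's theorem give
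\begin{equation}\label{mellin}
\widehat{\G g}(z+1)=-\psi(z)\hat g(z)\,.
\end{equation}

Take a smooth function $\chi$ equal to $1$ on $]0,1]$ and to $0$ on $[2,\infty[$. Put $g_k^-=\chi g_k$ and $g_k^+=g_k-g_k^-$. Then $\hat g_k^+$ is analytic for $\Re z>\omega$, and $\hat g_k^-$ is analytic for $\Re z<a+k$. The function $q_k=g_{k+1}^--\G g_k^-$ belongs to $\B_{b+1}$ for $\beta_a<b\leq a+k$. It vanishes on $]0,1]$, because $\G g(x)$ depends only on the values of $g$ on $]0,x]$. So $\hat q_k(z+1)$ is analytic for $\Re z>\beta_a$. Since $\G g_k^+=g_{k+1}^++q_k$, formula (\ref{mellin}) yields
\begin{equation}\label{recur}
\hat g_k^+(z)=-\frac{\hat g_{k+1}^+(z+1)}{\psi(z)}-\frac{\hat q_k(z+1)}{\psi(z)}\,,\qquad\Re z>\omega\,.
\end{equation}
In the nonempty strip $\beta_a<\Re z<a+k$, the same formula gives
\begin{equation}\label{strip}
\frac{\hat q_k(z+1)}{\psi(z)}=\frac{\hat g_{k+1}^-(z+1)}{\psi(z)}+\hat g_k^-(z)\,.
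\end{equation}
Hence the last term of (\ref{recur}) is meromorphic for $\Re z>\theta_0$, even when $\beta_a>\theta_0$, and its poles come from $1/\psi$.

Fix an integer $n>\omega$, so that $\hat g_n^+$ is analytic for $\Re z>\theta_0+n$. Descending induction in (\ref{recur}) shows, for $k\leq n$, that $\hat g_k^+$ is meromorphic for $\Re z>\theta_0+k$. Its pole at $z$ has order at most $d(z)\leq d(z-k)$, and by (H3) it decays rapidly in closed vertical strips. We now move the contour in
$$g_k^+(x)=\frac1{2\pi{\tt i}}\int\hat g_k^+(z)\,x^z\,\d z$$
to the line $\Re z=\theta_1+k$. The residues add up to a combination $p_k$ of the functions $x^{\lambda+k}\log^mx$, with $\lambda\in\Lambda$ and $m<d(\lambda)$. The remaining integral and its $D$-derivatives are $O(x^{\theta_1+k})$. For $x\leq2$ both $g_k$ and $p_k$ are $O(x^{\theta+k})$, with their $D$-derivatives. Therefore
\begin{equation}\label{gk}
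|D^i(g_k-p_k)|\leq C_i\,x^k(x^\theta+x^{\theta_1})\,.
\end{equation}
This bound determines $p_k$, which is thus real and linear in $f$. We define
$$h(r,x)=\sum_{k<n}\frac{(-r)^k}{k!}\,p_k(x)\,.$$

To prove (a) for $r\leq1/2$, apply Taylor's formula to $r\mapsto P_{1-r}f$. The terms of order $k<n$ are $(-r)^kg_k/k!$, and are handled by (\ref{gk}). By (\ref{Pbound}), the remainder and its $D$-derivative are at most
$$Cr^nx^{a+n}(1+x)^{\omega-a-n}\leq Cx^\theta(rx)^n\,.$$
For $1/2\leq r\leq1$, each of $u$ and $h$ satisfies the bound in (a) separately, if $N$ is large.

For (b), the commutation relations give
$$P_1\G^k\LL f=P_1(D+\G-k)\G^kf=(D-k)g_k\,.$$
So replacing $f$ by $\LL f$ replaces $p_k$ by $(D-k)p_k$.

For (c), multiply (\ref{recur}) by $\psi(z)$. We see that the residue of $\hat g_{k+1}^+$ at $\lambda+k+1$ is $-\psi(\lambda+k)$ times the residue of $\hat g_k^+$ at $\lambda+k$. Let $c_\lambda(f)$ be the residue of $\hat g_0^+$ at $\lambda$. Then the residue of $\hat g_k^+$ at $\lambda+k$ is $(-1)^k\gamma(k,\lambda)c_\lambda(f)$, which is the first assertion. When $\lambda+k=\omega$ this residue is also $c_\omega(\G^kf)$. Since $\psi<0$ on $]\beta_a,\omega[$, we obtain (\ref{ladder}).
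\endpf

Since $\E N_t(f)=u(0,t)$, the number $c_\lambda(f)$ is the coefficient of $t^\lambda$ in the expansion of the mean. Note also that every real $\lambda=\omega-k>\beta_a$ has $d(\lambda)=1$, because $\psi$ has only one zero on $]\beta_a,\infty[$.

\section{Limit theorem for the fluctuations of the empirical measure}\label{limit}

\subsection{The expansion}

Convergence in law is called {\it stable} if it holds jointly with any random variable that is a function of $X$. The Gaussian variables in the limits are independent of $X$.

\begin{theorem}\label{main}
Assume {\rm (H1)--(H3)}, and let $f\in\T$. There are square-integrable random variables $W_{\lambda,m}(f)$, linear in $f$ and deterministic for critical $\lambda$, such that
$$\Delta_t(f):=N_t(f)-\sum_{\lambda\in\Lambda}\ \sum_{m<d(\lambda)}W_{\lambda,m}(f)\,t^{\lambda/\alpha}\log^mt$$
is $O(t^{\omega/2+\epsilon})$ almost surely and in $L^2$, for every $\epsilon>0$. As $t\to\infty$, one of the following two statements holds, and it is the first one whenever $\Lambda$ has no critical point.

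\noindent{\rm (i)} Stably in the Skorokhod topology,
$$\big((te^v)^{-\omega/2}\Delta_{te^v}(f),\ v\geq0\big)\longrightarrow\big(\sqrt{M_\infty}\,G_v(f),\ v\geq0\big)\,,$$
where $G(f)$ is a continuous, centred, stationary Gaussian process. The convergence is joint for any finite family of such $f$, with a jointly Gaussian $G$. The variance of $G_v(f)$ is positive unless $\sum_jf(x\xi_j)=f(x)$ for $\mu\otimes\nu$-almost all $(x,\xi)$.

\noindent{\rm (ii)} For some integer $\ell\geq0$, smaller than $d(\lambda)$ for some critical $\lambda$, and some centred normal variable $G$ with positive variance,
$$t^{-\omega/2}(\log t)^{-\ell-1/2}\,\Delta_t(f)\longrightarrow\sqrt{M_\infty}\,G\qquad\mbox{stably.}$$

\noindent Moreover, if $d(\lambda)=1$ and $\Re\lambda>\max(\beta_a,\beta^*/2)$, then $W_{\lambda,0}(f)=c_\lambda(f)W_\lambda$, where $W_\lambda$ is the limit of the $L^2$-bounded martingale
\begin{equation}\label{mart}
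W_\lambda(s)=\sum_{k\geq0}\gamma(k,\lambda)\,\frac{s^k}{k!}\sum_jX_j^{\lambda+k\alpha}(s)\,.
\end{equation}
In particular $W_{\beta^*}=M_\infty$, and $c_{\beta^*}(f)=\int f\,\d\mu$.
\end{theorem}

The variances are given by (\ref{var}) and (\ref{critvar}) below. The proof occupies the next two sections.

\subsection{The random coefficients}

For a function $R(r,x)$, with $\delta$ and $Q$ acting on the second variable, put
$$I_t(R)=\int\delta R(s/t,tx,\xi)\,\widetilde\NN(\d s,\d x,\d\xi)\,.$$
This is the terminal value of a square-integrable martingale, provided that its predictable bracket
\begin{equation}\label{bracket}
\langle I_t(R)\rangle=\int_0^\infty\sum_jQR(r,tX_j(tr))\,\d r
\end{equation}
has finite mean. Say that $R$ is of {\it type} $(b,b')$, where $\theta\leq b\leq b'$, if
$$|R|+|DR|\leq C(x^b+x^{b'})(1+rx)^N$$
for some $C$ and $N$. As in (\ref{delta}), $|\delta R|$ is then at most a constant times this majorant times $\Theta(\xi)$. Since $2b+1>\beta_a$, we can apply (\ref{mom}) with $s=tr$. For $t\geq1$ it gives
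\begin{equation}\label{type}
\E\sum_jQR(r,tX_j(tr))\leq
\begin{cases}
Ct^\omega\,(r^{\omega-2b-1}+r^{\omega-2b'-1})&\mbox{if }r\geq1/t\,,\\
Ct^{2b'+1}&\mbox{if }r\leq1/t\,.
\end{cases}
\end{equation}
The first bound is integrable at $r=0$ if $b'<\omega/2$, and at $r=\infty$ if $b>\omega/2$.

\par Write $h=h^>+h^=$, where $h^=$ collects the monomials with critical index. The function $h^>$ has a type with $b>\omega/2$. We can therefore define
$$A_t(f)=h(0,t)+I_t(h^>)\,,\qquad \Delta_t(f)=N_t(f)-A_t(f)\,.$$
At the point $(s/t,tx)$ a monomial takes the value $t^\lambda s^kx^{\lambda+k}(\log t+\log x)^m$. Hence $A_t(f)$ is a sum of terms $W_{\lambda,m}(f)t^\lambda\log^mt$, as in the theorem. Next, $h_\lambda(s/t,tx)=t^\lambda h_\lambda(s,x)$, and by Lemma \ref{ito} the process (\ref{mart}) equals $1$ plus the integral of $\delta h_\lambda$ against $\widetilde\NN$ up to time $s$. With Proposition \ref{expand}(c), this proves that $W_{\lambda,0}(f)=c_\lambda(f)W_\lambda$.

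\par By Lemma \ref{semi}, the function $g(s,x)=u(s/t,tx)$ satisfies $(\partial_s+\G)g=0$. So Lemma \ref{ito} gives $N_t(f)=u(0,t)+I_t(u\one_{\{r\leq1\}})$. Subtracting $A_t(f)$, we obtain
\begin{equation}\label{decomp}
\Delta_t(f)=(u-h)(0,t)+I_t(R_f)+I_t(h^=\one_{\{r\leq1\}})\,,
\end{equation}
where
$$R_f=(u-h)\one_{\{r\leq1\}}-h^>\one_{\{r>1\}}\,.$$
The first term is deterministic and $O(t^{\theta_1})$. By Proposition \ref{expand}(a) and (\ref{type}), the second has variance $O(t^\omega)$.

\par To deal with the third term, rearrange the critical monomials as
\begin{equation}\label{crit}
h^=(r,x)=\sum_{\lambda\ {\rm critical}}\ \sum_{m<d(\lambda)}r^{-\lambda}(-\log r)^m\,H_{\lambda,m}(rx)\,.
\end{equation}
Each $H_{\lambda,m}(w)$ is $w^\lambda$ times a polynomial in $w$ and $\log w$. The term with indices $(\lambda,m)$ has bracket
\begin{equation}\label{critbr}
\int_0^t(t/s)^\omega\log^{2m}(t/s)\,N_s(QH_{\lambda,m})\,\frac{\d s}s\,.
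\end{equation}
By (\ref{mom}), its mean is $O(t^\omega\log^{2m+1}t)$, and any fixed interval $[0,s_0]$ contributes $O(t^\omega\log^{2m}t)$.

We call $f$ {\it regular} if, for $\nu$-almost every $\xi$, all the functions $\delta H_{\lambda,m}(\cdot,\xi)$ vanish identically. The third term in (\ref{decomp}) is then zero. Otherwise, let $\ell$ be the largest $m$ for which this fails for some $\lambda$. We have shown that $\E\Delta_t(f)^2$ is $O(t^\omega)$ for regular $f$, and $O(t^\omega\log^{2\ell+1}t)$ in the other case.

\par These bounds contain the law of large numbers of \cite{BG}. We record it in the form needed for the brackets, writing $\langle\mu,\varphi\rangle=\int\varphi\,\d\mu$.

\begin{lemma}\label{LLN}
There is a measure $\mu$ on $]0,\infty[$ such that $t^{-\omega}N_t(\varphi)\to M_\infty\langle\mu,\varphi\rangle$ in $L^1$ for every continuous $\varphi$ with $|\varphi|\leq C(x^b+x^{b'})$, where $b,b'>\beta_a$. We have $c_\omega(f)=\langle\mu,f\rangle$ and
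\begin{equation}\label{stat}
\langle\mu,\G f\rangle=\langle\mu,\omega f-Df\rangle\,,\qquad f\in\T\,.
\end{equation}
The support of $\mu$ is unbounded.
\end{lemma}

\proof All points of $\Lambda$ other than $\omega$ have real part smaller than $\omega$. Hence $t^{-\omega}N_t(f)\to c_\omega(f)M_\infty$ in $L^2$ for $f\in\T$. The functional $c_\omega$ is positive, so on smooth functions with compact support it is the integral against a Radon measure $\mu$. Take $b_1>\beta_a$ smaller than $b,b'$, and $b_2$ larger than both. Then $\varphi$ can be approximated by such functions within $\epsilon(x^{b_1}+x^{b_2})$, and (\ref{mom}) extends the convergence to $\varphi$.

The coefficient of $x^\omega$ in Proposition \ref{expand}(b) gives $c_\omega(\LL f)=\omega c_\omega(f)$, which is (\ref{stat}). For $f=x^b$ it reads $\psi(b)\langle\mu,x^{b+1}\rangle=(b-\omega)\langle\mu,x^b\rangle$. Now $\langle\mu,x^\omega\rangle=1$, and $\psi(b)\leq\int(1-\xi_1^b)\d\nu=o(b)$ as $b\to\infty$. So the ratio of consecutive moments of $\mu$ tends to infinity.
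\endpf

\par We next obtain an evolution equation for the remainder. By Lemma \ref{ito}, applied to $f(sx)$,
$$N_t(f)=N_1(f)+\int_1^tN_s(\LL f)\,\frac{\d s}s+{\cal M}_t\,,$$
where ${\cal M}$ is a martingale with bracket $\int_1^tN_s(Qf)\,\d s/s$. Proposition \ref{expand}(b) says that $t\,\partial_tA_t(f)=A_t(\LL f)$. Therefore
\begin{equation}\label{sde}
\Delta_t(f)=\Delta_1(f)+\int_1^t\Delta_s(\LL f)\,\frac{\d s}s+{\cal M}_t\,.
\end{equation}
By Doob's inequality, the supremum of $|\Delta_s(f)|$ over $t\leq s\leq2t$ has $L^2$-norm $O(t^{\omega/2+\epsilon})$ for every $\epsilon>0$. The Borel--Cantelli lemma along $t=2^k$ gives the almost sure bound in the theorem.

\subsection{The Gaussian remainder}

We use the following standard form of the martingale central limit theorem (cf.\ \cite{JS}, Chapter VIII), and recall its short proof.

\begin{lemma}\label{clt}
Let $Z^t=\int F_t\,\d\widetilde\NN$ be real square-integrable martingales, indexed by $t$. Suppose that, in probability as $t\to\infty$,
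$$\langle Z^t\rangle_\infty\to V\,,\qquad \langle Z^t\rangle_s\to0\,,\qquad \int F_t^2\,\one_{\{|F_t|>\epsilon\}}\,\d\widehat\NN\to0$$
for all fixed $s$ and $\epsilon>0$. Then $Z^t_\infty$ converges stably to $\sqrt V$ times a standard normal variable.
\end{lemma}

\proof Stop $Z^t$ when its bracket, which is continuous, reaches a level $c$. Let $\Psi^t=\int(e^{{\tt i}F_t}-1-{\tt i}F_t)\,\d\widehat\NN$, stopped likewise. Then $\exp({\tt i}Z^t-\Psi^t)$ is a martingale bounded by $e^{c/2}$, and $\Psi^t_\infty\to-(V\wedge c)/2$ in probability. The value of this martingale at a fixed time $s$ tends to $1$. Hence
$$\E\big[Y\exp\big({\tt i}Z^t_\infty+(V\wedge c)/2\big)\big]\to\E Y$$
for bounded $Y$ depending on the process up to time $s$, and by approximation for all bounded $Y$. Replace $Y$ by $Ye^{-(V\wedge c)/2}$ and let $c\to\infty$. The same argument applies to every real multiple of $F_t$.
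\endpf

The Lindeberg condition will come from the following remark. Let $\varphi$ be a finite sum of powers with exponents at least $\theta$, and write $w_j=sX_j(s)$. Since $\one_{\{\varphi\Theta>K\}}\leq\one_{\{\Theta>\sqrt K\}}+\varphi/\sqrt K$, the bound (\ref{mom}) gives
\begin{equation}\label{lind}
\lim_{K\to\infty}\ \sup_{s\geq1}\ s^{-\omega}\,\E\sum_jw_j\int\varphi(w_j)^2\,\Theta^2\,\one_{\{\varphi(w_j)\Theta>K\}}\,\d\nu=0\,.
\end{equation}

\medskip\noindent{\it Proof of {\rm (i)}, for regular $f$.} Consider a finite real linear combination of variables $(te^v)^{-\omega/2}\Delta_{te^v}(f)$, with various $v$ and various regular $f$. By (\ref{decomp}) it equals $t^{-\omega/2}I_t(R)+o(1)$, where $R$ is the same combination of the functions $e^{-v\omega/2}R_f(re^{-v},e^vx)$. This $R$ has type $(\theta,\theta_1)$ for $r\leq1$, a type with $b>\omega/2$ for large $r$, and some type in between.

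By (\ref{type}), the mean of the integrand in (\ref{bracket}), divided by $t^\omega$, is bounded for $r\geq1/t$ by a fixed integrable function of $r$. The range $r<1/t$ contributes $O(t^{2\theta_1-\omega})$. For fixed $r$ the function $QR(r,\cdot)$ is continuous, so Lemma \ref{LLN} applies to it. By dominated convergence $t^{-\omega}\langle I_t(R)\rangle\to M_\infty\sigma^2(R)$ in $L^1$, where
\begin{equation}\label{var}
\sigma^2(R)=\int_0^\infty r^\omega\int QR(r,w/r)\,\mu(\d w)\,\d r\,.
\end{equation}
The same domination shows that a fixed time interval, that is $r\leq s/t$, contributes nothing in the limit. It also reduces the Lindeberg condition to a fixed $r$, where it follows from (\ref{lind}). Lemma \ref{clt} now gives the stable convergence of the finite-dimensional laws. The limit is stationary, since $t$ may be replaced by $te^v$.

For tightness we use (\ref{sde}) between $t$ and $te^v$. The operator $D-r\partial_r$ annihilates functions of $rx$. By Proposition \ref{expand}(b), the functions $H_{\lambda,m}$ attached to $\LL f$ are therefore linear combinations of those attached to $f$. So $\LL f$ is regular, and $\E\Delta_s(\LL f)^2=O(s^\omega)$. By the Cauchy--Schwarz inequality, the integral term in (\ref{sde}), divided by $t^{\omega/2}$, is tight in the space of continuous functions of $v$. The martingales $t^{-\omega/2}({\cal M}_{te^v}-{\cal M}_t)$ have increasing brackets which, by Lemma \ref{LLN}, converge to a continuous process. They are therefore tight (\cite{JS}, Theorem VI.4.13). Their largest jump on a bounded interval tends to $0$ by (\ref{lind}). This proves the functional convergence and the continuity of the limit.

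Finally, suppose that $\sigma^2(R_f)=0$. Then for $\mu\otimes\nu$-almost every $(w,\xi)$ we have $\delta R_f(r,w/r,\xi)=0$ for almost every $r$. For $r>1$ this says that $\delta h^>(r,w/r,\xi)=0$. The left side is analytic in $r$, so it vanishes for all $r>0$. Since $f$ is regular, it follows that $\delta u(r,w/r,\xi)=0$ for $r<1$. Letting $r\uparrow1$ gives $\delta f(w,\xi)=0$.
\endpf

\noindent{\it Proof of {\rm (ii)}, for $f$ not regular.} The terms of (\ref{crit}) with $m>\ell$ do not contribute to (\ref{decomp}). By (\ref{critbr}), the terms with $m<\ell$ and the times $s\leq1$ contribute $o(t^{\omega/2}\log^{\ell+1/2}t)$ in $L^2$, as do the first two terms of (\ref{decomp}). Write $H_\lambda=H_{\lambda,\ell}$. What remains is the terminal value of a real martingale, with bracket
$$t^\omega\sum_{\lambda,\lambda'}\int_1^t(t/s)^{\lambda-\lambda'}\log^{2\ell}(t/s)\ s^{-\omega}N_s\big(Q(H_\lambda,H_{\lambda'})\big)\,\frac{\d s}s\,.$$
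By Lemma \ref{LLN} we may replace $s^{-\omega}N_s$ by $M_\infty\mu$, at the cost of an error $o(t^\omega\log^{2\ell+1}t)$ in $L^1$. For $\lambda\neq\lambda'$ the exponent $\lambda-\lambda'$ is purely imaginary, and the integral is then $O(\log^{2\ell}t)$. So the bracket, divided by $t^\omega\log^{2\ell+1}t$, tends to $M_\infty\sigma^2$ with
\begin{equation}\label{critvar}
\sigma^2=\frac1{2\ell+1}\sum_{\lambda\ {\rm critical}}\langle\mu,QH_{\lambda,\ell}\rangle\,.
\end{equation}
After normalisation, the integrand against $\widetilde\NN$ is at most $(\log t)^{-1/2}s^{-\omega/2}\varphi(sx)\Theta(\xi)$, with $\varphi$ as in (\ref{lind}). This gives the Lindeberg condition, and Lemma \ref{clt} applies.

It remains to see that $\sigma^2>0$. For some $\lambda$, and for $\xi$ in a set of positive measure, $w^{-\lambda}\delta H_\lambda(w,\xi)$ is a nonzero polynomial in $w$ and $\log w$. Such a polynomial has no zeros for large $w$, and $\mu$ has unbounded support. The proof of Theorem \ref{main} is complete.
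\endpf

\subsection{The phase transition in the index}\label{phase}

The theorem identifies the error in (\ref{lln}). Let $\beta_2$ be the largest real part of a zero of $\psi$ other than $\beta^*$ in the half-plane $\Re z>\beta_a$, with $\beta_2=-\infty$ if there is none.

\begin{corollary}\label{trans}
Assume {\rm (H1)--(H3)} and $\beta_a<\beta^*/2$. Let $f\in\T$ be such that $J(f):=\int(\beta^*f(x)-xf'(x))\,\mu(\d x)\neq0$, and put
$$E_t=N_t(f)-M_\infty\,t^\omega\int f\,\d\mu\,.$$

\noindent{\rm (a)} If $\alpha>\beta^*/2$ and $\beta_2<\beta^*/2$, then $t^{-\omega/2}E_t$ converges stably to $\sqrt{M_\infty}$ times a centred normal variable with positive variance.

\noindent{\rm (b)} If $\alpha=\beta^*/2$ and $\beta_2<\beta^*/2$, the same holds for $t^{-\omega/2}(\log t)^{-1/2}E_t$.

\noindent{\rm (c)} If $\alpha<\beta^*/2$ and $\beta_2<\beta^*-\alpha$, then almost surely and in $L^2$
$$t^{1-\omega}E_t\longrightarrow\frac{J(f)}{\alpha\,|\psi(\beta^*-\alpha)|}\,W_{\beta^*-\alpha}\,.$$
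The limit is not constant. If $\nu$ is finite, it is not Gaussian.
\end{corollary}

\proof By (\ref{stat}) we have $\langle\mu,\G f\rangle=J(f)\neq0$, so $\delta f$ does not vanish $\mu\otimes\nu$-almost everywhere. In case (a), $\Lambda=\{\omega\}$ and part (i) of the theorem applies.

In the other cases let $\lambda=\omega-1$. By (\ref{ladder}), $c_\lambda(f)=J(f)/|\psi(\lambda)|$. Moreover
$$\delta h_\lambda(r,x,\xi)=x^\lambda\Big[\Big(\sum_j\xi_j^\lambda-1\Big)+rx\,\psi(\lambda)\Big(\sum_j\xi_j^\omega-1\Big)\Big]\,.$$
The first difference is nonzero on a set of positive $\nu$-measure, because $\psi(\lambda)\neq0$. In case (b), $\lambda$ is the only critical point, so $f$ is not regular and $\ell=0$. In case (c), all points of $\Lambda$ other than $\omega$ and $\lambda$ have real part smaller than $\lambda$. This gives the convergence, and the last display shows that $W_\lambda$ has positive variance.

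If $\nu$ is finite, let ${\bf e}$ be the exponential time of the first split. By (\ref{mart}) we have $W_\lambda=\psi(\lambda)\,{\bf e}\,M_\infty+W'$, where $(M_\infty,W')$ is a function of the process shifted by ${\bf e}$, and so is independent of ${\bf e}$. As $\P(M_\infty>0)>0$, the left tail of $W_\lambda$ is at least exponential.
\endpf

\par {\bf Remarks.} The limit in (c) has a simple meaning. Let $\mu_t$ be the image of $t^\omega\mu$ under $x\mapsto t^{-1/\alpha}x$, so that (\ref{lln}) compares $X(t)$ with $M_\infty\mu_t$. With $T=W_{\beta^*-\alpha}/|\psi(\beta^*-\alpha)|$, the first two terms of the expansion are $M_\infty\mu_t+T\partial_t\mu_t$. These are the first two Taylor terms of $M_\infty\mu_{t+T/M_\infty}$. The early splits thus fix both the amplitude of the self-similar profile and its origin of time.

\par If $\beta_2$ exceeds both $\beta^*-\alpha$ and $\beta^*/2$, the leading correction comes instead from nonreal roots and oscillates in $\log t$. None of the terms $c_\lambda(f)W_\lambda t^{\lambda/\alpha}$ can be dropped from the theorem, since the function $h_\lambda(1,\cdot)$ gives $N_t=t^{\lambda/\alpha}W_\lambda(t)$ exactly.

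\subsection{Comparison with other branching processes}

The division of the exponents into large, critical and small ones is classical for multitype branching processes \cite{Ath}, and the general plan of Section \ref{limit} follows that tradition. It has been carried out for the branching Ornstein--Uhlenbeck process \cite{AM} and for a wide class of branching Markov processes \cite{RSZ}. Those papers assume local branching at a bounded rate and a motion with a transition density, and none of these properties holds here.

\par In logarithmic time our mean semigroup has generator $\LL$, and the functions $h_\lambda(1,\cdot)$ are its eigenfunctions. They are analogues of the generalised Laguerre polynomials of Patie and Savov \cite{PS}. The spectrum combines the roots of $\psi$, as in \cite{JN,IKM}, with an arithmetic progression, as for the Ornstein--Uhlenbeck process. The frozen fragmentation corresponds formally to $\alpha=\infty$, where the progressions disappear.

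\par Our results are restricted to smooth test functions. They also leave aside reproduction laws for which $\psi$ has infinitely many zeros to the right of $\beta^*/2$, and those that fail (H2).

\section{Examples}\label{examples}

\subsection{Uniform binary splitting}

Let an interval of length $x$ be cut at rate $x^\alpha$ at a uniform point, as in \cite{BD}. Then $\psi(z)=(z-1)/(z+1)$, $\beta_a=-1$, $\beta^*=1$ and $M_\infty=1$, and we may take $\theta=0$. By \cite{BD,BG},
$$\varkappa_\beta:=\int x^\beta\mu(\d x)=\frac{\Gamma((\beta+1)/\alpha)}{\Gamma(2/\alpha)}\,.$$
Corollary \ref{trans} applies to the number $n(t)$ of intervals. For $\alpha>1/2$, the difference $n(t)-\varkappa_0t^{1/\alpha}$ is asymptotically normal on the scale $t^{1/(2\alpha)}$. For $\alpha<1/2$ it has an almost sure, non-Gaussian limit on the larger scale $t^{1/\alpha-1}$. For $\alpha=1/2$ we have $c_{1/2}(1)=1$ and $\varkappa_{3/2}=4$. Also $\E(\sqrt U+\sqrt{1-U}-1)^2=\pi/4-2/3$ for uniform $U$. So (\ref{critvar}) gives
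$$\frac{n(t)-t^2/6}{t\sqrt{\log t}}\ \stackrel{d}{\longrightarrow}\ N(0,\pi-8/3)\,.$$

\subsection{Interval splitting in discrete time}

The jump chain of the preceding process selects an interval with probability proportional to the $\alpha$-th power of its length, and cuts it uniformly. For $\alpha=1$ it produces the uniform spacings. The limiting case $\alpha=\infty$ is Kakutani's scheme, whose Gaussian fluctuations were found by Pyke and van Zwet \cite{PZ}. Fix $\beta>0$ with $\beta\neq1$. Let $S_n$ be the sum of the $\beta$-th powers of the lengths when there are $n$ intervals, and put $c=\varkappa_\beta\varkappa_0^{\beta-1}$.

\begin{corollary}
If $\alpha>1/4$, then $\sqrt n\,(n^{\beta-1}S_n-c)$ converges in law to a centred normal variable with positive variance. If $\alpha<1/4$, then $n^{2\alpha}(n^{\beta-1}S_n-c)$ converges almost surely to a nonconstant random variable.
\end{corollary}

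\proof Here $\omega=1/\alpha$. Put $p=(1-\beta)\omega$, and define $x_t$ and $y_t$ by
$$n(t)=\varkappa_0t^\omega(1+x_t)\,,\qquad \sum_jX_j^\beta(t)=\varkappa_\beta t^p(1+y_t)\,.$$
Let $T_k=W_{1-k\alpha}/|\gamma(k,1-k\alpha)|$. Theorem \ref{main}, (\ref{ladder}) and (\ref{stat}) give, almost surely,
$$y_t=\sum_{1\leq k<\omega/2}p(p-1)\cdots(p-k+1)\,T_k\,t^{-k}+O(t^{-\omega/2+\epsilon})\,.$$
The same holds for $x_t$ with $\omega$ in place of $p$. The time $t_n$ at which $n(t)$ reaches $n$ satisfies $t_n\sim(n/\varkappa_0)^\alpha$ almost surely, and
$$n^{\beta-1}S_n/c=(1+y_{t_n})(1+x_{t_n})^{\beta-1}\,.$$

Let $\alpha>1/4$. Then $x_t^2+y_t^2=o(t^{-\omega/2})$, so only the linear term matters. It is
$$y_t-(1-\beta)x_t=t^{-\omega}N_t(f)-\beta\,,\qquad f(x)=x^\beta/\varkappa_\beta-(1-\beta)/\varkappa_0\,.$$
We have $\Lambda\subset\{1,1-\alpha\}$, $\langle\mu,f\rangle=\beta$ and $J(f)=0$. Hence $f$ is regular and $\Delta_t(f)=N_t(f)-\beta t^\omega$. The limit in Theorem \ref{main}(i) is continuous, so we may substitute the random time $t_n$. The variance is positive because $\delta f$ is a nonconstant function of $\xi$.

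Let $\alpha<1/4$. Expanding to second order, we find
$$\log(1+y_t)-(1-\beta)\log(1+x_t)=p(p-\omega)\,V\,t^{-2}+o(t^{-2})\,,$$
where $V=T_2-T_1^2/2$ and $p(p-\omega)\neq0$. To see that $V$ is not constant, compare the expansions of the two sides of the first-split identity $n(t)=\sum_{j=1,2}n^{(j)}(\xi_j^\alpha(t-{\bf e}))$. This yields
$$T_1=-{\bf e}+\sum_j\xi_j^{1-\alpha}T_1^{(j)}\,,\qquad V=\sum_j\xi_j^{1-2\alpha}V^{(j)}+\frac{\xi_1\xi_2}2\big(\xi_1^{-\alpha}T_1^{(1)}-\xi_2^{-\alpha}T_1^{(2)}\big)^2\,,$$
where the pairs $(T_1^{(j)},V^{(j)})$ are independent copies of $(T_1,V)$, independent of $({\bf e},\xi)$. The first identity shows that $T_1$ has a density. The second then rules out a constant $V$.
\endpf

\subsection{The fragmentation of Aldous and Pitman}

The fragmentation dual to the standard additive coalescent \cite{AP} is binary and conservative. By \cite{Be1} it has index $\alpha=1/2$ and infinite reproduction measure $\nu(\xi_1\in\d x)=(2\pi x^3(1-x)^3)^{-1/2}\d x$ on $[1/2,1[$. Thus
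$$\psi(z)=\sqrt2\ \Gamma(z-1/2)/\Gamma(z-1)\,,\qquad\beta_a=1/2\,,\qquad\beta^*=1\,.$$
Corollary \ref{trans} does not apply, since $\beta_a=\beta^*/2$. However, (H1)--(H3) hold with $\theta=\theta_0=1/3$, and $\Lambda=\{1,1/2\}$.

\par The point $1/2$ is critical, and yet there is no logarithmic correction. Indeed $1/\psi$ vanishes at $1/2$, and in (\ref{recur}) and (\ref{strip}) this zero cancels the simple pole coming from $\hat g_1^+$. So $p_0$ has no critical term. In the original size variable, $h^=$ is then a multiple of $rx$, and $\delta h^==0$ because the total size is conserved. Every test function is therefore regular, and Theorem \ref{main}(i) gives a functional central limit theorem for
$$\frac1t\Big(\sum_jf(t^2X_j(t))-t^2\int f\,\d\mu\Big)\,.$$

\end{document}
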